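# The longest path in random Apollonian networks and random $k$-trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L_n$ be the length of the longest path in a random Apollonian network after $n$ steps. We prove that there is an exponent $\alpha<1$ such that $L_n/n^\alpha$ converges almost surely, at a polynomial rate, to a positive non-constant limit. The same holds for the longest cycle, for Apollonian networks of every dimension, and for random $k$-trees. The exponent is the unique eigenvalue of an explicit distributional equation. In the planar case $0.88\le\alpha<0.97$. The proof rests on a general limit theorem for vector-valued max-plus recursions on random increasing trees.

## 1. Introduction

Fix integers $d\ge2$ and $r\ge0$ with $b:=d+r\ge3$. Let $G_0$ be a finite graph with a nonempty finite list of $d$-cliques, called *slots*; repetitions are allowed. To *subdivide* a slot $Q$, add a new vertex $v$ joined to all of $Q$, and replace $Q$ by $b$ child slots: the $d$ cliques $Q-x+v$ for $x\in Q$, and $r$ copies of $Q$. Obtain $G_{n+1}$ from $G_n$ by subdividing a uniformly random slot.

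This process includes both models whose height was determined by Cooper, Frieze and Uehara [7].

* The case $(d,r)=(k,0)$ is the random $k$-Apollonian network. For $k=3$ it is the usual planar random Apollonian network.
* The case $(d,r)=(k-1,2)$, $k\ge3$, is their random $k$-tree. A slot is a $k$-clique together with one of its faces.
* The case $(d,r)=(k,1)$ is the other standard random $k$-tree, in which each new vertex is joined to a uniform $k$-clique.

### Previous results

Distances in these graphs are well understood [7, 8]. Long paths are not, even in the planar case. Let $L_n$ be the length of the longest path there.

* Frieze and Tsourakakis [10] conjectured that $L_n$ is linear in $n$.
* Ebrahimzadeh, Farczadi, Gao, Mehrabian, Sato, Wormald and Zung [8] disproved this. They also proved $\mathbb EL_n=\Omega(n^{0.88})$ and a deterministic lower bound of order $n^{\log2/\log3}$.
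* Cooper and Frieze [6] proved that $L_n\le ne^{-\log^cn}$ with high probability for each $c<2/3$, and conjectured a bound $n^{1-\varepsilon}$.
* Collevecchio, Mehrabian and Wormald [5] proved that conjecture with $\varepsilon=4\cdot10^{-8}$.

To my knowledge these are the best previous bounds, and it was not known whether $\log L_n/\log n$ converges.

### Main result

**Theorem 1.** For every $(d,r)$ as above there are $\alpha=\alpha(d,r)\in(0,1)$ and $c>0$ with the following property. Let $L_n$ be the length of the longest path in $G_n$, or the length of the longest cycle. Then there is a random variable $\Lambda$ such that
$$L_n=\bigl(\Lambda+O(n^{-c})\bigr)\,n^{\alpha}\qquad\text{almost surely},$$
and $L_n/n^\alpha\to\Lambda$ in $L^p$ for every $p<\infty$. The limit $\Lambda$ is almost surely positive and has unbounded support.

The exponent is the same for paths and cycles and does not depend on $G_0$. It is the unique eigenvalue of equation (2) below, for the rule defined in Section 5.1. In the planar case,
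$$0.88\le\alpha(3,0)<0.97.$$

In particular $\mathbb EL_n\sim Cn^\alpha$, with no logarithmic or oscillating correction, and $L_n$ is not concentrated. The lower bound $0.88$ comes from [8]. We do not obtain a closed form for $\alpha$, but (11) gives upper and lower bounds that converge to it.

### Method and related work

Long paths satisfy a vector-valued recursion built from sums and maxima; see [2] for a survey of such recursions. Their growth rate is unknown in advance, and there is no evident martingale.

Limit theorems are known for some scalar recursions. Examples are the longest increasing subsequence of Brownian separable permutons [1] and shortest paths on hierarchical graphs [12, 14]. Our argument is different. We prove a contraction of laws up to scaling, in the spirit of Birkhoff [3]. It combines a drift estimate with a minorisation, as in the proof of Harris' theorem in [11]. The minorisation comes from a finite subgraph that forces an optimal path to forget its boundary conditions. This is an analogue of the memory-loss property of max-plus matrices [13].

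Sections 2–4 prove the general theorem. Section 5 applies it to paths and cycles. Section 6 proves the numerical bound.

## 2. A limit theorem for max-plus recursions

Fix $b\ge2$, put $\gamma=b-1$, and let $S$ be a finite set of *states*. For $x\in[0,\infty)^S$ write $|x|=\max_\sigma x(\sigma)$. Let $\mathbf 1$ be the all-ones vector. We use an extra label $\emptyset$, meaning "unused", and set $x(\emptyset)=0$.

A *rule* assigns to each $\sigma\in S$ a nonempty set $\mathcal A(\sigma)\subseteq(S\cup\{\emptyset\})^b$. We identify it with the map
$$f(x_1,\dots,x_b)(\sigma)=\max_{\tau\in\mathcal A(\sigma)}\sum_i x_i(\tau_i).$$
Fix finitely many rules, each with a positive probability. A *tree* is a finite $b$-ary tree with one of these rules at each internal node.

Given inputs $x_u$ at the leaves $u\in\partial\mathfrak t$ of a tree $\mathfrak t$, composing the rules gives the output
$$F_{\mathfrak t}(x)(\sigma)=\max_{\tau\in\mathcal A_{\mathfrak t}(\sigma)}\sum_{u\in\partial\mathfrak t}x_u(\tau_u).\tag{1}$$
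Here $\mathcal A_{\mathfrak t}(\sigma)$ is the set of leaf labellings obtained by labelling the root $\sigma$ and applying the rules downwards. Children of an unused node are unused. The map $F_{\mathfrak t}$ is monotone, convex and positively homogeneous, and $|F_{\mathfrak t}(x)|\le\sum_u|x_u|$.

Let $\mathcal T_t$ be the Yule tree. It starts from one leaf, and each leaf splits into $b$ leaves at rate 1, receiving an independent random rule. Its number of leaves $N_t$ satisfies $\mathbb EN_t=e^{\gamma t}$ and $\|N_t\|_p\le C_pe^{\gamma t}$. Every tree has positive probability at every time $t>0$.

Fix $x_0\in(0,\infty)^S$. Let $X_t$ be the output of $\mathcal T_t$ with all inputs equal to $x_0$, and let $X_{(n)}$ be its value after $n$ splits. We assume the following.

* **(H1) Growth.** Every rule satisfies $f(x_0,\dots,x_0)\ge x_0$, so $X_t$ is nondecreasing, and $\mathbb E|X_t|\to\infty$.
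* **(H2) Accessibility.** Some tree $\mathfrak t$ has a leaf $u$ with $F_{\mathfrak t}(x)\ge|x_u|\mathbf 1$ for all inputs.
* **(H3) Memory loss.** For all $R,K\ge1$, some tree has a leaf $u$ with the following property. Fix any inputs in $[1,R]^S$ at the other leaves, and let $F(x)$ be the output when the input at $u$ is $x$. Then
$$F(0)\ge K\mathbf 1\qquad\text{and}\qquad F(x)=F(0)+\rho(x)\mathbf 1\quad\text{for all }x\in[0,\infty)^S.$$
Here $\rho$ is a real function, not identically zero, which may depend on the other inputs.

**Theorem 2.** Under (H1)–(H3) there are $\alpha\in(0,1]$, $c>0$, and a random vector $V$ with $\mathbb P(V(\sigma)>0)>0$ for every $\sigma$, such that the following hold.

**(a)** $n^{-\alpha}X_{(n)}=V+O(n^{-c})$ almost surely, and $n^{-\alpha}X_{(n)}\to V$ in every $L^p$, $p<\infty$.

**(b)** $\alpha$ is the only real number for which
$$W\overset d=\xi^{\gamma\alpha}f(W_1,\dots,W_b)\tag{2}$$
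has a nonzero solution on $[0,\infty)^S$ with all moments finite. Here $\xi$ is uniform on $(0,1)$, $f$ is a random rule, the $W_i$ are copies of $W$, and all are independent. The solution is unique up to a constant factor.

**(c)** Suppose that for some tree $\mathfrak t$, every labelling in every $\mathcal A_{\mathfrak t}(\sigma)$ leaves a leaf unused. Then $\alpha<1$.

## 3. Contraction

In this section we identify random vectors with their laws. Let $\Phi_tY$ be the output of $\mathcal T_t$ when the inputs are independent copies of $Y$. The maps $\Phi_t$ form a semigroup and commute with multiplication by positive constants. Considering the event of no split gives the first inequality in
$$e^{-t}\,\mathbb E|Y|\le\mathbb E|\Phi_tY|\le e^{\gamma t}\,\mathbb E|Y|.\tag{3}$$
Write $\widehat Y=Y/\mathbb E|Y|$.

### 3.1 A priori bounds

Let $\kappa=e^{-\gamma}\,\mathbb P(\mathcal T_1=\mathfrak t)$, where $\mathfrak t$ is the tree in (H2). Call $Y$ *balanced* if $\mathbb E|Y|=1$ and $\mathbb EY\ge\kappa\mathbf 1$. Call a family $\mathcal K$ of laws *tame* if, for all finite $p$ and $K$,
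$$\sup_{Y\in\mathcal K}\mathbb E|Y|^p<\infty\qquad\text{and}\qquad\inf_{Y\in\mathcal K}\mathbb P(Y\ge K\mathbf 1)>0.$$
Using (H1), fix $T\ge2$ with $\kappa\,\mathbb E|X_T|\ge2|x_0|$.

**Lemma 3.**

(i) If $0<\mathbb E|Y|<\infty$ and $t\ge1$, then $\widehat{\Phi_tY}$ is balanced.

(ii) If $Y$ is balanced, then $\mathbb E|\Phi_TY|\ge2$.

(iii) Let $\mathcal K$ be a family of laws with $\mathbb E|Y|=1$ and uniformly bounded moments of each order. Then $\{\widehat{\Phi_tY}:Y\in\mathcal K,\ t\ge2\}$ is tame.

*Proof.* For (i), write $\Phi_t=\Phi_1\Phi_{t-1}$ and use (H2) and (3).

For (ii), Jensen's inequality shows that the conditional mean of the output given $\mathcal T_T$ is at least $F_{\mathcal T_T}(\kappa\mathbf 1,\dots,\kappa\mathbf 1)\ge\kappa X_T/|x_0|$.

For (iii), take any integer $p\ge2$ with $2^p\ge2e^{\gamma T}$, and put $M(t)=\sup_{Y\in\mathcal K}\mathbb E|\widehat{\Phi_tY}|^p$. This is bounded on $[0,T+1]$.

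If $Z\ge0$ has mean 1, Hölder's inequality gives $\mathbb EZ^j\le(\mathbb EZ^p)^{(j-1)/(p-1)}$ for $1\le j\le p$. Bound the output of $\mathcal T_T$ by the sum of the norms of its inputs, and expand the $p$th power. With (i) and (ii) this gives, for $t\ge1$,
$$M(t+T)\le2^{-p}\Bigl(e^{\gamma T}M(t)+\mathbb EN_T^p\,M(t)^{(p-2)/(p-1)}\Bigr).$$
Hence $M$ is bounded.

The Paley–Zygmund inequality now bounds $\mathbb P(|\widehat{\Phi_tY}|\ge1/2)$ uniformly from below. Put $a=e^{-\gamma}/2$. By (H2) and (3), $\mathbb P(\widehat{\Phi_tY}\ge a\mathbf 1)$ is uniformly bounded below for $t\ge1$. By Markov's inequality, so is $\mathbb P(\widehat{\Phi_tY}\in[a,aR]^S)$ for some $R$.

Finally, use one more unit of time and the tree given by (H3) for $R$ and $Ke^\gamma/a$. This bounds $\mathbb P(\widehat{\Phi_tY}\ge K\mathbf 1)$ uniformly from below for $t\ge2$. ∎

### 3.2 Test functions

Let $\mathcal F$ be the class of functions on $[0,\infty)^S$ of the form
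$$\varphi(x)=\max_{\tau\in S\cup\{\emptyset\}}\bigl(x(\tau)-a_\tau\bigr),\qquad a_\tau\in[0,\infty],\quad\min_{\tau\in S\cup\{\emptyset\}}a_\tau=0.$$
They are convex, nondecreasing and 1-Lipschitz, and they vanish at 0.

The *threshold* of $\varphi$ is $h=h(\varphi)=\min_{\tau\in S}a_\tau$. Directly from the definition,
$$\bigl(\min_\sigma x(\sigma)-h\bigr)_+\le\varphi(x)\le(|x|-h)_+,\tag{4}$$
$$\varphi(x+s\mathbf 1)=\varphi(x)+s\qquad\text{if }x\ge h\mathbf 1,\ s\ge0.\tag{5}$$
By (4), $h$ is determined by the function $\varphi$. The norm $|x|$ belongs to $\mathcal F$ and has threshold 0.

Fix $q$ with $e^{\gamma T}(2/3)^q\le1/4$, and set $\omega(\varphi)=(1+h(\varphi))^{-q}$. Write $\langle Y,\varphi\rangle$ for the integral of $\varphi$ against the law of $Y$, and define
$$\Delta(X,Y)=\sup_{\varphi\in\mathcal F}\bigl|\langle X,\varphi\rangle-\langle Y,\varphi\rangle\bigr|.$$

These integrals determine the law. Indeed, for $a_\emptyset=0$ and $a\in[0,\infty)^S$ we have $\langle Y,\varphi\rangle=\int_0^\infty\mathbb P(Y\not\le a+s\mathbf 1)\,ds$. The right derivative in $a$ in the direction $\mathbf 1$ recovers the distribution function.

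For $Z$ in a tame family, $0\le\eta\le1$ and any $K$, we have
$$c_K\,\eta\,1_{\{h\le K\}}\le\langle e^\eta Z,\varphi\rangle-\langle Z,\varphi\rangle\le C_1\eta\,(1+h)^{-q-1}.\tag{6}$$
Here $C_1\ge1$ depends only on the family, and $c_K>0$ only on the family and $K$. For the lower bound, convexity gives $\varphi(e^\eta Z)-\varphi(Z)\ge\eta\varphi(Z)$, and $\varphi(Z)\ge1$ when $h\le K$ and $Z\ge(K+1)\mathbf 1$. For the upper bound, the difference is at most $2\eta|Z|1_{\{3|Z|>h\}}$.

### 3.3 The main estimate

Put $\Psi Y=\widehat{\Phi_TY}$.

**Proposition 4.** For every tame family $\mathcal K$ of balanced laws there are $C<\infty$ and $\theta<1$ such that
$$\Delta(\Psi^nX,\Psi^nY)\le C\theta^n\qquad(X,Y\in\mathcal K,\ n\ge0).$$

*Proof.* Enlarge $\mathcal K$ by adding all mixtures of two of its members, and then all iterates under $\Psi$. By Lemma 3 it remains tame and balanced. Every law used below lies in the tame family
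$$\{sZ:Z\in\mathcal K,\ |\log s|\le\gamma T+4\},$$
and the constants in (6) will refer to this family.

Say that $X,Y\in\mathcal K$ are *$(\delta,\varepsilon)$-close*, where $\delta,\varepsilon\ge0$, if for some $s>0$ the laws $Y_-=sY$ and $Y_+=e^\delta sY$ satisfy
$$\langle Y_-,\varphi\rangle-\varepsilon\omega(\varphi)\le\langle X,\varphi\rangle\le\langle Y_+,\varphi\rangle+\varepsilon\omega(\varphi)\qquad(\varphi\in\mathcal F).$$

**Claim.** There are $A\ge8$ and $\theta<1$ with the following property. If $X,Y$ are $(\delta,\varepsilon)$-close and $\delta+A\varepsilon\le1/2$, then $\Psi X,\Psi Y$ are $(\delta',\varepsilon')$-close with $\delta'+A\varepsilon'\le\theta(\delta+A\varepsilon)$.

Under the hypothesis of the claim, testing with $\varphi(x)=|x|$ shows that
$$|\log s|\le\delta+2\varepsilon,\qquad|\log(e^\delta s)|\le\delta+2\varepsilon.\tag{7}$$
Let $\mu=\mathbb E|\Phi_TX|\in[2,e^{\gamma T}]$, and write $Z'=\Phi_TZ/\mu$ for any law $Z$. Then $X'=\Psi X$. The laws $Y'_\pm$ are multiples of $\Psi Y$, with ratio $e^\delta$.

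*Step 1: replacing inputs one at a time.* Fix a sign $\pm$, and fix an ordering of the leaves of each tree. Give the leaves of $\mathcal T_T$ independent $X$-inputs. Replace them, in order, by independent $Y_\pm$-inputs.

When leaf $u$ is replaced, let $F(x)$ be the output as a function of the input at $u$, and put
$$\varphi_u(x)=\mu\bigl[\varphi(F(x)/\mu)-\varphi(F(0)/\mu)\bigr].$$
Grouping the labellings in (1) by the label of $u$ shows that $\varphi_u\in\mathcal F$. Telescoping gives
$$\langle Y'_\pm,\varphi\rangle-\langle X',\varphi\rangle=\frac1\mu\,\mathbb E\sum_u\bigl(\langle Y_\pm,\varphi_u\rangle-\langle X,\varphi_u\rangle\bigr).\tag{8}$$

*Step 2: drift.* Let $\Sigma$ be the sum of the norms of all the old and new inputs, and let $h=h(\varphi)$. Since $|F(x)|\le|x|+\Sigma$, (4) gives $h(\varphi_u)\ge2h-\Sigma$. Therefore
$$\mathbb E\sum_u\omega(\varphi_u)\le e^{\gamma T}(1+3h/2)^{-q}+\mathbb E\bigl[N_T1_{\{\Sigma>h/2\}}\bigr].$$
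The last term is $O(h^{-q-1})$ by tameness. The left side is also always at most $e^{\gamma T}$. By the choice of $q$, there is thus a constant $K_0$ such that
$$\mathbb E\sum_u\omega(\varphi_u)\le\tfrac12\omega(\varphi)+e^{\gamma T}1_{\{h\le K_0\}}.$$
We now fix the remaining constants:
$$B=\max(1,e^{\gamma T}/c_{K_0}),\qquad A=8B,\qquad K=2AC_1.$$

*Step 3: a gain on one side.* By closeness, both functionals
$$G_\pm(\psi)=\pm\bigl(\langle Y_\pm,\psi\rangle-\langle X,\psi\rangle\bigr)+\varepsilon\omega(\psi)$$
are nonnegative on $\mathcal F$.

Choose $R$ so that $\mathbb P(X\in[1,R]^S)$ is bounded below on $\mathcal K$. Let $\mathfrak t$ and $u_*$ be given by (H3) for $R$ and $Ke^{\gamma T}$. Put $u_*$ first in the ordering of $\partial\mathfrak t$; the estimate in Step 2 holds for any ordering. Let $\mathcal E$ be the event that $\mathcal T_T=\mathfrak t$ and that all $X$-inputs at leaves other than $u_*$ lie in $[1,R]^S$. Its probability is bounded below.

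On $\mathcal E$, (H3) and (5) give
$$\varphi_{u_*}=\rho\qquad\text{whenever }h(\varphi)\le K.$$
The random function $\rho$ depends neither on $\varphi$ nor on the sign.

We next bound its threshold. For any $\sigma$ we have $F(x)(\sigma)=\max_\tau(x(\tau)+c_\tau)$, where each $c_\tau$ is $-\infty$ or lies in $[0,R|\partial\mathfrak t|]$. Since $\rho\not\equiv0$, some $c_\tau$ with $\tau\in S$ is finite. Hence $h(\rho)\le R|\partial\mathfrak t|$. By (6), on $\mathcal E$,
$$G_+(\rho)+G_-(\rho)\ge\langle Y_+,\rho\rangle-\langle Y_-,\rho\rangle\ge c_{R|\partial\mathfrak t|}\,\delta.$$

Put $g_\pm=\mu^{-1}\mathbb E[G_\pm(\rho);\mathcal E]\ge0$. Then $\max(g_+,g_-)\ge g\delta$ for a constant $g>0$ depending only on $\mathcal K$. Express (8) through $G_\pm$ and discard all its other nonnegative terms. By Step 2, for every $\varphi\in\mathcal F$,
$$\pm\bigl(\langle Y'_\pm,\varphi\rangle-\langle X',\varphi\rangle\bigr)\ge g_\pm1_{\{h\le K\}}-\tfrac\varepsilon2\omega(\varphi)-\varepsilon e^{\gamma T}1_{\{h\le K_0\}}.\tag{9}$$

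*Step 4: rescaling.* Put $\eta=\min(1,g/C_1)\,\delta$. If $g_+\ge g\delta$, multiply $Y'_+$ by $e^{-\eta}$. Otherwise multiply $Y'_-$ by $e^{\eta}$. By (6), the corresponding left side of (9) decreases by at most
$$C_1\eta(1+h)^{-q-1}\le g\delta\,1_{\{h\le K\}}+\frac{C_1\eta}K\,\omega(\varphi).$$
The gain in (9) pays for the first term.

Next multiply the upper law by $e^{B\varepsilon}$ and the lower law by $e^{-B\varepsilon}$. By the lower bound in (6), this pays for the last term of (9). So $\Psi X,\Psi Y$ are $(\delta',\varepsilon')$-close with
$$\delta'=\delta-\eta+2B\varepsilon,\qquad\varepsilon'=\frac\varepsilon2+\frac{C_1\eta}K.$$
Thus $\delta'+A\varepsilon'=\delta-\eta/2+\tfrac34A\varepsilon$, which proves the claim.

*Step 5: arbitrary pairs.* By (6) and (7), a pair as in the claim satisfies $\Delta(X,Y)\le C(\delta+A\varepsilon)$. Iterating the claim proves the proposition for such pairs.

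Given any $X,Y$ in the original family, consider their mixtures with weights $j/J$ and $1-j/J$, for $0\le j\le J$. By (4) and the moment bounds, $\langle X,\varphi\rangle$ and $\langle Y,\varphi\rangle$ are at most $C\omega(\varphi)$. So consecutive mixtures are $(0,C/J)$-close. Fix $J\ge2AC$ and use the triangle inequality. ∎

## 4. Proof of Theorem 2

### 4.1 Exact exponential growth

Call $H(x_1,\dots,x_N)=\max_{\tau\in\mathcal B}\sum_ux_u(\tau_u)$ a *max-plus form*, where $\mathcal B$ is any nonempty set of labellings. As a function of one input, it is a constant plus a member of $\mathcal F$. Replacing independent inputs one at a time gives
$$\bigl|\mathbb EH(X_1,\dots,X_N)-\mathbb EH(Y_1,\dots,Y_N)\bigr|\le N\Delta(X,Y),\tag{10}$$
where the $X_i$ and $Y_i$ are independent copies of $X$ and $Y$.

By Lemma 3, the family $\{\widehat X_t:t\ge2\}$ is tame and balanced. Also $\Psi\widehat X_t=\widehat X_{t+T}$ in law. Proposition 4 therefore gives $\Delta(\widehat X_t,\widehat X_{t'})\le Ce^{-ct}$ for $t'\ge t\ge0$.

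Put $\mu(t)=\mathbb E|X_t|$. Since $|F_{\mathfrak t}|$ is a max-plus form, (10) shows that there is a function $\beta$ with
$$\frac{\mu(t+s)}{\mu(t)}=\mathbb E|\Phi_s\widehat X_t|=\beta(s)+O(e^{-ct}),$$
locally uniformly in $s\ge0$. The limit satisfies
$$\beta(s+s')=\beta(s)\beta(s'),\qquad e^{-s}\le\beta(s)\le e^{\gamma s},\qquad\beta(T)\ge2.$$
Hence $\beta(s)=e^{\lambda s}$ with $0<\lambda\le\gamma$. We set $\alpha=\lambda/\gamma$.

Summing the errors shows that $\log\mu(t)-\lambda t$ converges at an exponential rate. Thus $Z_t=e^{-\lambda t}X_t$ has bounded moments of each order, $\mathbb EZ_t(\sigma)$ is bounded away from zero, and
$$\Delta(Z_t,Z_{t'})\le Ce^{-ct}\qquad(t'\ge t).$$

### 4.2 Almost sure convergence

In the next lemma, $\mathcal T_t$ may be a forest of $N_0$ independent Yule trees. For $u\in\partial\mathcal T_s$, let $X^u_{t-s}$ be the output at time $t$ of the subtree rooted at $u$. Given $\mathcal T_s$, these are independent copies of $X_{t-s}$.

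**Lemma 5.** Let $U_t\ge0$ be a function of $\mathcal T_t$ that is nondecreasing in $t$ and satisfies $\|U_t\|_p\le C_pe^{\lambda t}$ for all $p$. Suppose there are max-plus forms $H_s$, determined by $\mathcal T_s$, such that for $s\le t$ the variable $H_{s,t}=H_s((X^u_{t-s})_u)$ satisfies
$$H_{s,t}\le U_t,\qquad\|U_t-H_{s,t}\|_2\le Ce^{\lambda t-\lambda s/2}.$$
Then $e^{-\lambda t}U_t$ converges almost surely to a limit $U_\infty$.

Moreover, the value $U_{(n)}$ after $n$ splits satisfies $n^{-\alpha}U_{(n)}=e^{\lambda\zeta}U_\infty+O(n^{-c})$ almost surely, with convergence in every $L^p$, $p<\infty$. Here $\zeta$ is a finite random variable depending only on the splitting times.

*Proof.* Condition on $\mathcal T_s$, and let $\tau$ be an optimal labelling for $H_{s,t}$. Resampling the input at $u$ decreases $H_{s,t}$ by at most $X^u_{t-s}(\tau_u)$. The one-sided form of the Efron–Stein inequality [4, Theorem 3.1] gives
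$$\mathbb E\operatorname{Var}(H_{s,t}\mid\mathcal T_s)\le\mathbb E\sum_uX^u_{t-s}(\tau_u)^2\le\mathbb E\Bigl[U_t\max_u|X^u_{t-s}|\Bigr].$$
For $p=2\gamma/\lambda$,
$$\Bigl\|\max_u|X^u_{t-s}|\Bigr\|_2\le(\mathbb EN_s)^{1/p}\,\bigl\||X_{t-s}|\bigr\|_p\le Ce^{\lambda t-\lambda s/2}.$$
Consequently $e^{-\lambda t}U_t$ is within $Ce^{-\lambda s/4}$ of $e^{-\lambda t}\mathbb E[H_{s,t}\mid\mathcal T_s]$ in $L^2$.

By (10), these normalised conditional means at times $t$ and $t'\ge t$ differ by at most $N_s\Delta(Z_{t-s},Z_{t'-s})$. Hence
$$\|e^{-\lambda t}U_t-e^{-\lambda t'}U_{t'}\|_2\le C\bigl(e^{-\lambda s/4}+e^{\gamma s-c(t-s)}\bigr).$$
Take $s$ to be a small multiple of $t$. We obtain a limit $U_\infty$ with $\|e^{-\lambda t}U_t-U_\infty\|_2\le Ce^{-ct}$, for a new $c>0$.

Divide each interval $[j,j+1]$ into $\lceil e^{cj/2}\rceil$ equal parts. By Chebyshev's inequality and Borel–Cantelli, almost surely the error at all these grid points is at most $e^{-cj/2}$ for large $j$. Monotonicity then gives $e^{-\lambda t}U_t=U_\infty+O(e^{-ct/2})$ almost surely.

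The time of the $n$th split is $t_n=\sum_{j=0}^{n-1}E_j/(N_0+\gamma j)$. The $E_j$ are independent standard exponentials, independent of the discrete sequence of forests. The series $\sum_jj^{1/3}(E_j-1)/(N_0+\gamma j)$ converges almost surely, so summation by parts gives
$$t_n=\gamma^{-1}\log n+\zeta+O(n^{-1/3}).$$
Substituting $t=t_n$ proves the almost sure statement.

Finally, $t_n$ has bounded variance, so $\mathbb P(t_n\le\gamma^{-1}\log n+C)\ge1/2$ for some $C$. By independence and monotonicity,
$$\mathbb EU_{(n)}^p\le2\,\mathbb EU_{\gamma^{-1}\log n+C}^p=O(n^{\alpha p})$$
for every $p$. This gives convergence in every $L^p$. ∎

### 4.3 Completion of the proof

**Part (a).** Apply Lemma 5 to $U_t=X_t(\sigma)$ and $H_s=F_{\mathcal T_s}(\cdot)(\sigma)$. We obtain $W=\lim Z_t$, with $\mathbb EW(\sigma)>0$, and $V=e^{\lambda\zeta}W$.

**Part (b).** Decomposing at the first split shows that $W$ solves (2).

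Conversely, suppose that a nonzero law $Y$ with all moments finite solves (2) with exponent $\alpha'=\lambda'/\gamma$. Let $E_u$ and $f_u$ be the lifetimes and rules on the infinite tree. Kolmogorov's extension theorem gives variables $Y_u$ of law $Y$ with
$$Y_u=e^{-\lambda'E_u}f_u(Y_{u1},\dots,Y_{ub}),$$
such that the $Y_u$ in each generation are independent of one another and of the lifetimes and rules of earlier generations.

Given $\mathcal T_t$, the residual lifetimes of its leaves are independent standard exponentials. Cutting the recursion at time $t$ therefore gives $\Phi_tY\overset d=e^{\lambda't}Y$. By Lemma 3, $\widehat Y$ is balanced and tame, and it is fixed by $\Psi$. The same holds for $\widehat W$. Proposition 4 gives $\widehat Y\overset d=\widehat W$, and hence $\lambda'=\lambda$.

**Part (c).** We use a standard fact about Pólya urns. Start from any finite set of leaves. The proportions of later splits falling below them converge to a Dirichlet$(1/\gamma,\dots,1/\gamma)$ vector of *masses*, independent of the discrete evolutions of the subtrees. So (a) gives
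$$V=f(m_1^\alpha V_1,\dots,m_b^\alpha V_b),\tag{$*$}$$
where the $V_i$ are independent copies of $V$, independent of $f$ and of the masses $m_i$.

Suppose that $\alpha=1$. Iterate $(*)$ over the shape of $\mathfrak t$, with random rules. Its leaves receive positive masses $m_u$ with sum 1. Let $\chi\le1$ be the largest total mass of the leaves used by an admissible labelling. By hypothesis, $\chi<1$ with positive probability. Cauchy–Schwarz gives $|V|^2\le\chi\sum_um_u|V_u|^2$. Hence $\mathbb E|V|^2\le\mathbb E\chi\cdot\mathbb E|V|^2$, a contradiction. ∎

### 4.4 Two consequences

Let $Y_t$ be the output of $\mathcal T_t$ with all inputs $\mathbf 1$. For all $t>0$ and $p\ge1$,
$$\frac1{\gamma t}\log\min_\sigma\mathbb EY_t(\sigma)\ \le\ \alpha\ \le\ \frac1{p\gamma t}\log\mathbb E\bigl[N_t|Y_t|^p\bigr].\tag{11}$$
Both bounds follow from $\Phi_tW\overset d=e^{\lambda t}W$. The first uses Jensen's inequality at the state minimising $\mathbb EW(\sigma)$. The second uses $|F_{\mathcal T_t}((W_u)_u)|^p\le|Y_t|^p\sum_u|W_u|^p$.

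Since $Y_t$ is within constant factors of $X_t$, the lower bound tends to $\alpha$ as $t\to\infty$. The upper bound has limit superior at most $\alpha+1/p$.

Theorem 2 also applies to two other problems. For the first, [5] proved an upper bound $n^{1-\varepsilon}$. The second was raised in [1].

**Corollary 6.** Each of the following quantities, divided by $n^\alpha$ for a suitable $\alpha\in(0,1)$, converges almost surely and in every $L^p$, $p<\infty$, to a positive limit.

(i) The size of the largest $j$-ary subtree of a random $b$-ary recursive tree after $n$ steps, for $2\le j<b$.

(ii) The length of the longest increasing subsequence of the random recursive separable permutation of [9]. In this model a uniform entry is repeatedly inflated to an ascent, with a fixed probability in $(0,1)$, or otherwise to a descent.

*Proof.* Use one state and $x_0=1$. In (i), $f$ is the sum of the $j$ largest inputs, and the required size is $(jX_{(n)}-1)/(j-1)$. In (ii), $f$ is $x_1+x_2$ for an ascent and $\max(x_1,x_2)$ for a descent.

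In both cases $X_t$ is nondecreasing and increases at a rate bounded below, so (H1) holds. The one-leaf tree gives (H2). A deep complete tree, with only ascents in (ii), gives (H3). Theorem 2(c) applies to a tree with one split.

Finally, by $(*)$, $V=0$ if and only if all $V_i=0$. Thus $\mathbb P(V=0)=\mathbb P(V=0)^b$. This probability is less than 1, so it is zero. ∎

## 5. Paths and cycles

We return to the graph process, with $b=d+r\ge3$. Run it in continuous time by subdividing each slot at rate 1. The current slots are then the leaves of a Yule forest. Order the vertices of each slot, letting a new vertex take the position of the vertex it replaces. This identifies each slot with $\{1,\dots,d\}$.

### 5.1 The rule

For a tree $\mathfrak t$, let $G(\mathfrak t)$ be the graph grown from one slot by the subdivisions recorded in $\mathfrak t$. The *region* of a node $u$ consists of the vertices of its slot and its *interior* vertices, those inserted at $u$ or its descendants. We use two facts.

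* An interior vertex of $u$ has all its neighbours in the region of $u$. It belongs only to slots descending from $u$.
* Every edge of $G(\mathfrak t)$ lies in some leaf slot. Indeed, since $d\ge3$ or $r\ge1$, each edge of the $K_{d+1}$ formed by a subdivision lies in a child slot.

Let $S$ be the set of nonempty edge sets of linear forests, that is, disjoint unions of paths, on $\{1,\dots,d\}$.

For $\sigma\in S$, a *$\sigma$-system* in $G(\mathfrak t)$ consists of one path for each edge of $\sigma$, joining the two corresponding vertices of the root slot. The inner vertices of these paths must all be distinct and lie outside the root slot. A path may be a single edge. The union of a system is a linear forest.

An *assignment* of a system sends each of its edges to one leaf slot containing that edge. It labels each leaf $u$ by the set $\tau_u\in S\cup\{\emptyset\}$ of edges sent to $u$.

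We use a single rule: **$\mathcal A(\sigma)$ is the set of labellings of the $b$ children that arise from assigned $\sigma$-systems in $K_{d+1}$.** In the planar case there are six states, three with one edge and three with two.

**Lemma 7.** For every tree $\mathfrak t$, the set $\mathcal A_{\mathfrak t}(\sigma)$ consists exactly of the labellings arising from assigned $\sigma$-systems in $G(\mathfrak t)$.

*Proof.* We use induction on $\mathfrak t$; the one-leaf case is trivial.

Take an assigned $\sigma$-system in the first $K_{d+1}$, with labels $\tau_i$. Substitute an assigned $\tau_i$-system from the $i$th subtree for the edges of $\tau_i$. The interiors of the children are disjoint, so the result is an assigned $\sigma$-system in $G(\mathfrak t)$.

Conversely, cut an assigned $\sigma$-system at the vertices of the first $K_{d+1}$. Each piece is a single edge, or has all its inner vertices in the interior of one child. In either case all its edges are assigned below one child, and that child's slot contains both ends of the piece. Contracting each piece to an edge reverses the substitution. ∎

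Let $x_0(\sigma)$ be the number of edges of $\sigma$. Every system has an assignment, so $X_t(\sigma)$ is the maximum number of edges in a $\sigma$-system of $G(\mathcal T_t)$.

### 5.2 Verification of the hypotheses

**Chains and (H1).** Write a slot as $\Gamma\cup\{x,y\}$ with $|\Gamma|=d-2$, and abbreviate it to $[x,y]$. Subdividing it by $v$ produces $[x,v]$ and $[v,y]$, among other children. Repeating this produces a *chain* of leaves
$$[p_0,p_1],\dots,[p_{M-1},p_M],\qquad p_0=x,\quad p_M=y,$$
of any length $M$. These leaves carry the edges of the path $p_0p_1\cdots p_M$.

In the random process the chain grows as a binary Yule process, so $\mathbb E|X_t|\ge e^t$. Also $f(x_0,\dots,x_0)\ge x_0$, because $\sigma$ is itself a $\sigma$-system. This proves (H1).

**Tubes and (H2).** Start from a slot $(x_1,\dots,x_d)$. By successive subdivisions, replace $x_1,\dots,x_d$ in turn by new vertices $y_1,\dots,y_d$. Then replace these in turn by $z_1,\dots,z_d$. Call the resulting tree a *tube*, and call the leaf $(z_1,\dots,z_d)$ its *end*. The $y_i$ form a clique, and all edges $x_iy_i$ and $y_iz_i$ are present.

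*For every $\sigma$, every Hamiltonian path $P$ of the end is a subpath of some $\sigma$-system.* To see this, pick an edge $x_ix_j$ of $\sigma$. Name the endpoints of $P$ as $z_k,z_l$ so that $i\ne l$ and $j\ne k$. Use the path
$$x_i\,y_i\,y_k\,P\,y_l\,y_j\,x_j,$$
omitting the repeated vertex if $i=k$ or $j=l$. Keep the other edges of $\sigma$ as single edges.

Now fix $\tau\in S$ and choose $P$ containing $\tau$. We can assign exactly the edges of $\tau$ to the end. For $d=2$ this is clear, since $P=\tau$. For $d\ge3$, every edge $z_kz_l$ with $k<l$ also lies in another leaf: when $z_l$ is inserted, take a child omitting an old vertex other than $z_k$ and $y_l$.

Thus every root state allows every state at the end. This proves (H2).

Let $\ell$ be the number of leaves of a tube. We have also shown the following. If the input at the end is $x$ and all other inputs have norm at most $R$, then
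$$\text{every coordinate of the output lies in }\bigl[\,|x|,\ |x|+\ell R\,\bigr].\tag{12}$$

**A forcing tree.** Attach to the end of a tube a chain
$$[p_0,p_1],\ [p_1,p_2],\ [p_2,p_3],\ [p_3,p_4].$$
Then subdivide $[p_2,p_3]$ by a vertex $v$. Call the resulting tree $\mathfrak s$.

The $d$ leaves containing $v$ are the *core leaves*. Their vertices form the *core* $\Gamma\cup\{p_2,p_3,v\}$, which has size $d+1$. The *special leaves* are the core leaves, $[p_1,p_2]$, $[p_3,p_4]$, and $w=[p_0,p_1]$.

**Lemma 8.** For each $\sigma$, some labelling in $\mathcal A_{\mathfrak s}(\sigma)$ uses all the special leaves. Every such labelling gives $w$ the state $\{p_0p_1\}$.

*Proof.* List the core as $a_0,\dots,a_d$, with $a_0=p_2$, $a_1=v$ and $a_d=p_3$. The tube has a $\sigma$-system containing a Hamiltonian path of its end from $p_0$ to $p_4$. Replace that subpath by
$$p_0\,p_1\,a_0a_1\cdots a_d\,p_4.$$
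Assign $p_0p_1$, $p_1p_2$ and $p_3p_4$ to their chain leaves. For $1\le i\le d$, assign $a_{i-1}a_i$ to the core leaf omitting $a_{i+1}$, with indices modulo $d+1$. Assign the remaining edges arbitrarily. This uses every special leaf.

Now take any assigned system that uses every special leaf. Its union is a linear forest. The core leaves receive at least $d$ distinct edges on the $d+1$ core vertices. These edges must form a Hamiltonian path of the core.

An edge assigned to $[p_1,p_2]$ cannot lie within the core, since it would close a cycle. It therefore joins $p_1$ to the core. Since degrees are at most 2, it meets an endpoint of the Hamiltonian path. Likewise, an edge assigned to $[p_3,p_4]$ joins $p_4$ to the other endpoint.

Every vertex of $\Gamma$ now has degree 2. So the only edge that can be assigned to $w$ is $p_0p_1$. ∎

**Proof of (H3).** Given $R$ and $K$, choose an integer $M>K+\ell R|\partial\mathfrak s|$. At each special leaf of $\mathfrak s$, attach a tube followed by a chain of length $M+1$. Let $u$ be one of the chain leaves below $w$. Give $u$ an arbitrary input $x$, and give every other leaf an input in $[1,R]^S$.

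Each attached chain has output of norm at least $M$, whatever $x$ is. By (12), the output at each special node $i$ has all its coordinates in an interval $[M_i,M_i+\ell R]$ with $M_i\ge M$.

A labelling of $\mathfrak s$ using all special nodes has value at least $\sum_iM_i$. A labelling missing one has value at most
$$\sum_iM_i-M+\ell R|\partial\mathfrak s|<\sum_iM_i.$$
By Lemma 8, for every $\sigma$ and $x$ the maximum may therefore be restricted to labellings using all special nodes. All of these give $w$ the state $\{p_0p_1\}$. Writing $F_w(x)$ for the output at $w$, we obtain
$$F(x)(\sigma)=B_\sigma+F_w(x)(\{p_0p_1\}),$$
where $B_\sigma\ge0$ does not depend on $x$. The last term does not depend on $\sigma$, and it is at least $M+\min_\tau x(\tau)$. This proves (H3).

**The exponent is less than 1.** We use the counting observation of [8]. For the complete tree of depth $j$, the graph has $d+(b^j-1)/(b-1)$ vertices. Since $b\ge3$, this is less than the number $b^j$ of leaves when $j$ is large. A linear forest has fewer edges than vertices, so every labelling leaves a leaf unused. Theorem 2(c) gives $\alpha<1$.

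### 5.3 From systems to longest paths and cycles

Start from $G_0$. Let $U_t$ be the number of edges of the longest path, or of the longest cycle, at time $t$; in the second case put $U_t=0$ if there is no cycle. Let $L^\circ_t$ be the length of the longest path in the process started from a single slot. For $u\in\partial\mathcal T_s$, let $L^u_{t-s}$ be the length of the longest path in the region of $u$ at time $t$. Given $\mathcal T_s$, these are independent copies of $L^\circ_{t-s}$.

Define $H_s(x)=\max\sum_ux_u(\tau_u)$. The maximum runs over labellings of the slots at time $s$ by pairwise edge-disjoint linear forests whose union is contained in a path (respectively, a cycle) of the graph at time $s$. The empty labelling is always allowed. We claim that
$$H_{s,t}\le U_t\le H_{s,t}+2\max_uL^u_{t-s}+C,\tag{13}$$
where $C$ depends only on $G_0$.

The first inequality follows by substituting optimal $\tau_u$-systems for the edges of $\tau_u$.

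For the second, cut a longest path at the vertices present at time $s$. If it meets none of them, it lies in one region. Otherwise discard the initial and final pieces, each of which is trivial or lies in one region. Contracting each remaining piece to an edge gives a path in the graph at time $s$.

Assign each piece with inner vertices to the slot whose interior contains them. Assign each single-edge piece to any slot containing it. Only edges of $G_0$ can fail to lie in a slot. The pieces assigned to $u$ form a $\tau_u$-system, and (13) follows.

For a cycle the same argument applies, unless it meets the graph at time $s$ in at most two vertices or all its pieces are assigned to one slot. In those cases its length is at most $2\max_uL^u_{t-s}+2$.

Next apply (13) to $L^\circ$. Since $H_{s,t}\le\sum_u|X^u_{t-s}|$,
$$\|L^\circ_t\|_p\le C_{s,p}\,e^{\lambda t}+2e^{\gamma s/p}\|L^\circ_{t-s}\|_p.$$
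Take $p\ge2\gamma/\lambda$, and fix $s$ with $2e^{-\lambda s/2}\le1/2$. Iterating, and using $L^\circ_t\le d+N_t$ for $t\le s$, gives $\|L^\circ_t\|_p=O(e^{\lambda t})$.

Now (13) with $s=0$ gives $\|U_t\|_p=O(e^{\lambda t})$ for all $p$. For general $s$ it gives
$$\|U_t-H_{s,t}\|_2\le Ce^{\gamma s/p}e^{\lambda(t-s)}\le Ce^{\lambda t-\lambda s/2}.$$
Lemma 5 applies and proves the convergence statements of Theorem 1.

### 5.4 The limit is positive and unbounded

Suppose that distinct edges $e_1,\dots,e_M$ of a path (respectively, a cycle) in $G_n$ lie in distinct slots $u_1,\dots,u_M$. Substitution gives
$$\Lambda\ge\sum_{i=1}^Mm_{u_i}^\alpha V_{u_i}(\{e_i\}).$$
Given the first $n$ steps, the masses $m_u$ are Dirichlet, and the $V_u$ are independent copies of $V$, independent of the masses.

Every slot created by a subdivision has all its edges on triangles. After $n$ steps there are at least $n$ such slots. Taking $M=1$ gives
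$$\mathbb P(\Lambda=0)\le\mathbb P\bigl(V(\{12\})=0\bigr)^n\to0.$$

Next fix $M\ge2$. With positive probability the first $M-1$ steps build a chain of length $M$. Its path closes to a cycle through the edge $p_0p_M$. There is $a>0$, independent of $M$, such that with positive probability all its slots have mass at least $1/(2M)$ and all $V_{u_i}(\{e_i\})\ge a$. On this event $\Lambda\ge aM(2M)^{-\alpha}$. Since $\alpha<1$, the support of $\Lambda$ is unbounded.

## 6. The planar exponent

Let $(d,r)=(3,0)$. The bound $\mathbb EL_n=\Omega(n^{0.88})$ of [8], together with convergence in $L^1$, gives $\alpha\ge0.88$.

Suppose for a contradiction that $\alpha\ge0.97$. Put $p=3/\alpha$, so that $2^{p-3}<1.067$. Put $\varepsilon=0.0031$.

### A majorising recursion

Say that a pair $(P,Q)$ of nonnegative variables *dominates* $V$ if $V(\sigma)\le P$ for one-edge states and $V(\sigma)\le P+Q$ for two-edge states.

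Suppose that $(P_i,Q_i)$ dominates $V_i$ in $(*)$ for $i=1,2,3$. Assume these pairs are independent copies of $(P,Q)$, independent of the masses. Form the six numbers
$$y_i=m_i^\alpha P_i,\qquad z_i=m_i^\alpha Q_i.$$
Let $P'$ be the sum of the two largest, and let $Q'$ be the third largest.

A system in $K_4$ has at most two edges for a one-edge state, and at most three for a two-edge state. A child receiving one edge contributes at most $y_i$, and a child receiving two contributes at most $y_i+z_i$. Hence $(P',Q')$ dominates $V$.

We prove that
$$\mathbb EP^p\le a,\quad\mathbb EQ^p\le\varepsilon a\quad\Longrightarrow\quad\mathbb EP'^p\le0.999\,a,\quad\mathbb EQ'^p\le0.999\,\varepsilon a.\tag{14}$$
This suffices. Start from the pairs $(|V_u|,0)$ at depth $j$ and iterate. We obtain $\mathbb EV(\sigma)^p\le0.999^j\,\mathbb E|V|^p$ for every $j$ and every one-edge state $\sigma$. This contradicts $\mathbb P(V(\sigma)>0)>0$.

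By scaling, take $a=1$. Order the masses as $m_1\ge m_2\ge m_3$. A Dirichlet$(\frac12,\frac12,\frac12)$ vector consists of the squared coordinates of a uniform point on the unit sphere in $\mathbb R^3$. Each coordinate is uniform on $[-1,1]$, which gives the following facts.

* $\mathbb E\sum_im_i^3=3/7$.
* $\sqrt{m_1}$ has density 3 on $(1/\sqrt2,1)$.
* $\mathbb E[m_2^3+m_3^3\mid m_1=m]=\frac58(1-m)^3$ for $m>1/2$.
* $\sqrt{m_3}$ has density $3\bigl(1-\frac4\pi\arcsin\frac z{\sqrt{1-z^2}}\bigr)$ on $(0,1/\sqrt3)$.

### The bound on $Q'$

Integration by parts and the substitution $u=\sqrt{1-2z^2}$ give
$$\mathbb Em_3^3=\frac3{14\pi}\int_{1/\sqrt3}^1\frac{(1-u^2)^3}{1+u^2}\,du=\frac17-\frac{44}{35\pi}+\frac{148}{105\sqrt3\,\pi}<0.00174.$$
Since $Q'\le\max(y_3,z_1,z_2,z_3)$, we obtain
$$\mathbb EQ'^p\le0.00174+\tfrac37\varepsilon<0.999\,\varepsilon.$$

### The bound on $P'$

For $0<s\le1/2$, convexity gives
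$$P'^p\le(1-s)^{1-p}y_1^p+s^{1-p}\bigl(y_2^p+y_3^p+z_1^p+z_2^p+z_3^p\bigr).\tag{15}$$
When the two largest numbers do not include $y_1$, this uses $2^{p-1}\le s^{1-p}$.

*The event $m_1\le1/2$.* Take $s=1/2$. This event contributes at most $2^{p-3}I_0$ to $\mathbb EP'^p$, where
$$I_0=4(1+\varepsilon)\left(\frac37-3\int_{1/\sqrt2}^1\Bigl(x^6+\tfrac58(1-x^2)^3\Bigr)dx\right)<0.076.$$
The expression in the large brackets equals $0.018848\ldots$

*The event $m_1>1/2$.* Given $m_1=m$, put
$$w(m)=\Bigl(\tfrac58(1+\varepsilon)(1-m)^3+\varepsilon m^3\Bigr)^{1/3}\le m,$$
and take $s=w^\alpha/(m^\alpha+w^\alpha)$. Then (15) gives
$$\mathbb E[P'^p\mid m_1=m]\le(m^\alpha+w^\alpha)^p\le2^{p-3}(m+w)^3.$$
So this event contributes at most $2^{p-3}I_1$, where
$$I_1=3\int_{1/\sqrt2}^1\psi(x)\,dx,\qquad\psi(x)=\bigl(x^2+w(x^2)\bigr)^3.$$

The function $w$ is convex, being an $\ell^3$ norm of affine functions, and $w'>-1$. Thus $m+w(m)$ is convex and increasing, so $\psi$ is convex. The trapezoid rule therefore gives an upper bound for $I_1$. Direct evaluation gives:

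| $x$ | $1/\sqrt2$ | 0.80 | 0.86 | 0.90 | 0.93 | 0.96 | 1 |
|---|---|---|---|---|---|---|---|
| $\psi(x)\le$ | 0.801 | 0.860 | 0.915 | 0.974 | 1.054 | 1.196 | 1.505 |

The trapezoid sum is less than $0.2864$, so $I_1<0.860$. Altogether,
$$\mathbb EP'^p<1.067\,(0.076+0.860)<0.999.$$
This proves (14). Hence $\alpha(3,0)<0.97$, and the proof of Theorem 1 is complete. ∎
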